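\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sx}{\mathfrak{S}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Lagrangian Products and Toric Domains without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a toric domain to every bounded open set $A$ by recording which permutohedra can be translated into $A$. We prove that the Lagrangian product of a simplex with $A$ is symplectomorphic to this toric domain if and only if the two have the same volume. This removes the symmetry assumption from a theorem of Ostrover, Ramos and Sepe. In particular, the linear action of the symmetric group in that theorem may be replaced by a nonlinear one. We also show that their hypotheses, symmetry and star-shapedness, do not suffice on their own.
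\end{abstract}

\maketitle

\section{Introduction and main results}

One of the few ways to determine the symplectic type of an open subset of phase space is to recognize it as a toric domain. This has been done for several Lagrangian products: the bidisk~\cite{R}, products with a cube~\cite{RS}, and products with a simplex~\cite{ORS}. In each case the second factor is invariant under the reflections of a Euclidean billiard in the first. In this paper we study products with a simplex when no such symmetry is present.

Fix $n\ge3$ and let $W=\{x\in\R^n\mid x_1+\dots+x_n=0\}$, on which $S_n$ acts by permuting coordinates. For $K,A\subset W$, the Lagrangian product $K\times_LA$ is the set of pairs $(q,p)\in K\times A$, with the form $\omega=\sum dq_i\wedge dp_i$. Reading indices modulo $n$, put
\[
\Sx=\{q\in W\mid q_i-q_{i+1}<1\text{ for }1\le i\le n\}.
\]
The facet normals of this simplex are $\alpha_i=e_i-e_{i+1}$, and $s_i\in S_n$ denotes the transposition of $i$ and $i+1$. Let $W_+$ be the cone of non-decreasing vectors, let $y^+\in W_+$ be the rearrangement of $y\in W$, and set
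\[
\rho(y)=n\,(y_2^+-y_1^+,\dots,y_n^+-y_{n-1}^+).
\]
The toric domain over $\Omega\subset\R_{\ge0}^{n-1}$ is $X_\Omega=\mu^{-1}(\Omega)\subset\C^{n-1}$, where $\mu(z)=(\pi|z_1|^2,\dots,\pi|z_{n-1}|^2)$. Open sets $U,U'$ are \emph{symplectically equivalent} if there are symplectic embeddings $(1-\epsilon)U\hookrightarrow U'\hookrightarrow(1+\epsilon)U$ for all $0<\epsilon<1$.

The main theorem of Ostrover, Ramos and Sepe~\cite[Theorem 1.4]{ORS} asserts that $\Sx\times_LA$ is symplectically equivalent to $X_{\rho(A)}$ when $A$ is open, bounded, star-shaped and $S_n$-invariant.\footnote{Statements and numbering from \cite{ORS} refer to the arXiv version.}

\begin{ques}
Which toric domain corresponds to a set $A$ without symmetry, and when is it symplectomorphic to $\Sx\times_LA$?
\end{ques}

For $\lambda\in W$, let $\Pi(\lambda)$ be the convex hull of $S_n\lambda$. We call it a permutohedron even when $\lambda$ has repeated entries. A set $B$ is \emph{balanced} if $\Pi(\lambda)\subset B$ for every $\lambda\in B$. To any $A\subset W$ we associate the balanced set
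\[
A^\flat=\{\lambda\in W\mid u+\Pi(\lambda)\subset A\text{ for some }u\in W\}.
\]
If $A$ is open and bounded, then so is $A^\flat$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $A\subset W$ be any non-empty bounded open set. Then $\vol A^\flat\le\vol A$, and the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\vol A^\flat=\vol A$;
\item $\Sx\times_LA$ is symplectomorphic to $X_{\rho(A^\flat)}$;
\item $\Sx\times_LA$ is symplectically equivalent to $X_{\rho(A^\flat)}$.
\end{enumerate}
\end{thm}

We call $A$ \emph{tight} if it satisfies (a). Tightness is a nonlinear form of symmetry. To make this precise, define a \emph{chord action} to be a non-trivial action $w\mapsto\sigma_w$ of $S_n$ on $W$ by homeomorphisms such that
\[
\sigma_{s_i}(p)-p\in\R\alpha_i\qquad\text{for all }p\in W\text{ and }1\le i\le n.
\]
We write $b(p)$ for the barycenter of the orbit of $p$.

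\begin{thm}\label{thm:chord}
Let $A\subset W$ be non-empty, bounded and open.
\begin{enumerate}[label=(\alph*)]
\item Suppose that, for some chord action, $A$ contains the convex hull of the orbit of each of its points. Then $A$ is tight, and $A^\flat=\{p-b(p)\mid p\in A\}$.
\item Suppose that $A$ is strictly convex, and let $\tau_i$ be the involution of $\partial A$ that exchanges the endpoints of each chord parallel to $\alpha_i$. Then $A$ is tight if and only if $s_i\mapsto\tau_i$, $1\le i\le n$, extends to an action of $S_n$ on $\partial A$.
\end{enumerate}
\end{thm}

Thus each orbit of a symmetric set may be moved by its own translation vector without changing the symplectic type of the product.

\begin{cor}\label{cor:twist}
Let $B\subset W$ be non-empty, bounded, open and balanced.
\begin{enumerate}[label=(\alph*)]
\item $\Sx\times_LB$ is symplectomorphic to $X_{\rho(B)}$.
\item Let $v:W\to W$ be constant on $S_n$-orbits, with Lipschitz constant less than $1$. If $A=\{\lambda+v(\lambda)\mid\lambda\in B\}$ is convex, then $\Sx\times_LA$ is also symplectomorphic to $X_{\rho(B)}$.
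\end{enumerate}
\end{cor}

\begin{proof}
For (a), apply Theorems~\ref{thm:main} and~\ref{thm:chord}(a) to the linear action. In (b), the map $\Phi=\mathrm{id}+v$ is a homeomorphism of $W$. Hence $\sigma_w=\Phi w\Phi^{-1}$ is a chord action. It preserves $A$ and satisfies $b\circ\Phi=v$, so the same theorems apply.
\end{proof}

Part (a) is the statement of~\cite{ORS} for balanced sets, with a symplectomorphism in place of an equivalence. For general star-shaped sets that statement is false.

\begin{prop}\label{prop:star}
There is an open, bounded, star-shaped and $S_n$-invariant set $A\subset W$ such that $X_{\rho(A)}$ does not embed symplectically into $2(\Sx\times_LA)$.
\end{prop}

The last step of the proof in~\cite{ORS} needs the momenta on a Toda torus with spectrum $\lambda\in A$ to remain near $A$. During collisions, however, they move through $\Pi(\lambda)$. This causes no harm for balanced sets, so the theorem on the ball~\cite[Theorem 1.2]{ORS} is unaffected.

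The non-symmetric results closest to ours that we know of concern symplectic balls. They include the product of a simplex and a cube (see~\cite{LMS}) and the four-dimensional families of Rudolf~\cite{Ru}. The idea of measuring a factor by the shapes that can be translated into it appears in work on Viterbo's inequality; see~\cite{Bal,BMP}. For $n=3$, the triangular permutohedra are homothetic to the normal triangles of $\Sx$ in the sense of~\cite{BMP}.

From~\cite{ORS} we take the degeneration of the periodic Toda lattice to the billiard in $\Sx$, together with the use of the global coordinates of Henrici and Kappeler~\cite{HK1,HK2}. We add two ingredients. First, by analyzing equality in continuous Steiner symmetrization, we place each permutohedron $\Pi(\lambda)$, $\lambda\in A^\flat$, inside a tight set $A$ at a suitable center $v(\lambda)$. Second, we translate the Toda torus with spectrum $\lambda$ by $tv(\lambda)$, for $0\le t<1$. By Lidskii's theorem the translated tori remain disjoint, and this lets us approximate their motion by a Hamiltonian isotopy.

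Theorem~\ref{thm:main} concerns the specific domain $X_{\rho(A^\flat)}$. It does not classify all $A$ for which $\Sx\times_LA$ is symplectomorphic to some toric domain. We also do not know whether $X_{\rho(A^\flat)}$ embeds into $\Sx\times_LA$ for every convex $A$.

\medskip
\noindent{\bf Structure of the paper:} Section~\ref{sec:ex} gives examples and proves Proposition~\ref{prop:star}. In Section~\ref{sec:perm} we prove the volume inequality and construct the centers. In Section~\ref{sec:toda} we move the Toda tori. Section~\ref{sec:proof} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:chord}.

\section{Some examples}\label{sec:ex}

\subsection{Smooth bodies and ellipsoids}

Let $B$ be a bounded, open, convex, $S_n$-invariant set whose boundary is smooth and positively curved. Corollary~\ref{cor:twist}(b) applies to every sufficiently $C^2$-small invariant map $v$. Hence $X_{\rho(B)}$ is realized by an infinite-dimensional family of convex products $\Sx\times_LA$. If $v$ is not constant on $\partial B$, the involutions $\tau_i$ of $\partial A$ are not all affine. Indeed, if they were, all orbits would have as barycenter the unique fixed point of the group that they generate.

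For a polyhedral example, take positive numbers $\gamma_1,\dots,\gamma_{n-1}$ such that $2\gamma_k>\gamma_{k-1}+\gamma_{k+1}$, where $\gamma_0=\gamma_n=0$. Set
\[
B=\Bigl\{\lambda\in W\ \Big|\ \sum_k\gamma_k\rho_k(\lambda)<1\Bigr\}.
\]
Its closure is polar to $\Pi(\beta)$, where $\beta_k=n(\gamma_{k-1}-\gamma_k)$ is strictly increasing. It is therefore a simplicial polytope. Its vertices are the permutations of the vectors $\varpi_k\in W_+$ with $\rho(\varpi_k)=e_k/\gamma_k$. For small $u_1,\dots,u_{n-1}\in W$, let $A$ be the interior of the convex hull of $\bigcup_k(u_k+S_n\varpi_k)$. Corollary~\ref{cor:twist}(b), with $v=\sum_k\gamma_k\rho_k\,u_k$, shows that $\Sx\times_LA$ is symplectomorphic to the ellipsoid $\{\sum_k\gamma_k\pi|z_k|^2<1\}$.

\subsection{A thin star}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:star}}]
Choose $\lambda$ with $\rho(\lambda)=(1,\dots,1)$, and let $A$ be the open $\delta$-neighborhood of $\Gamma=\bigcup_{w\in S_n}[0,w\lambda]$. We first bound the displacement energy of $\Sx\times_LA$.

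Fix $R>\operatorname{diam}\Sx$, a small $\epsilon>0$ and a unit vector $\xi\in W$. For each $w$, choose a unit vector $\xi_w\perp w\lambda$ in $W$ with $\langle\xi,\xi_w\rangle\ge0$. Let $\chi:W\to[0,1]$ be a radial cutoff, equal to $1$ for $|p|\le2\epsilon$ and to $0$ for $|p|\ge3\epsilon$. Let $\chi_w\ge0$ be smooth, equal to $1$ on $[0,w\lambda]\cap\{|p|\ge\epsilon\}$, and zero near the other segments. Set
\[
f(p)=R\chi(p)\langle\xi,p\rangle+R\sum_w\chi_w(p)\langle\xi_w,p\rangle.
\]
On $[0,w\lambda]$ we have $|f|\le3R\epsilon$. There, $\langle\nabla f,\xi\rangle\ge R$ if $|p|\le\epsilon$, and $\langle\nabla f,\xi_w\rangle\ge R$ if $|p|\ge\epsilon$. So, for small $\delta$, we have $|f|<4R\epsilon$ and $|\nabla f|>\operatorname{diam}\Sx$ near $\overline A$. The time-one map of $f$ translates $q$ by $\pm\nabla f(p)$, and thus displaces $\Sx\times_LA$. After cutting off $f$, we see that the displacement energy of $2(\Sx\times_LA)$ is at most $32R\epsilon$.

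On the other hand, $X_{\rho(A)}$ is simply connected and contains the torus $\mu^{-1}(1,\dots,1)$. Any symplectic embedding into $W\times_LW$ sends this torus to a Lagrangian whose group of Liouville periods is $\mathbb Z$. By a theorem of Polterovich~\cite{Po}, such a Lagrangian has displacement energy at least $1/2$. It remains to take $32R\epsilon<1/2$.
\end{proof}

\section{Permutohedra in an open set}\label{sec:perm}

\subsection{Steiner symmetrization}

A \emph{root} is a vector $\alpha=e_i-e_j$ with $i\ne j$, and $s_\alpha$ is the corresponding transposition. A \emph{$T$-transform} is a map $T=(1-t)\mathrm{id}+ts_\alpha$ of $W$ with $0\le t\le1$. We use three standard facts.
\begin{enumerate}[label=(P\arabic*)]
\item There is $r>0$ such that $\Pi(\lambda)$ contains the ball of radius $r|\lambda|$ about $0$ for every $\lambda$.
\item $\Pi(\lambda+\nu)=\Pi(\lambda)+\Pi(\nu)$ for $\lambda,\nu\in W_+$.
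\item $x\in\Pi(\lambda)$ if and only if $x=D\lambda$ for a finite product $D$ of $T$-transforms.
\end{enumerate}
The first two hold because the support function of $\Pi(\lambda)$ is $y\mapsto\langle\lambda^+,y^+\rangle$, which is positive for $\lambda,y\ne0$. The third is due to Hardy, Littlewood and P\'olya; see~\cite[Chapter II]{Bh}.

By (P3), the zero map of $W$ is a product of $T$-transforms. Indeed, if $D$ is such a product and $Dx\ne0$, there is another, $D'$, with $D'Dx=0$, and $D'D$ has smaller rank than $D$.

Let $B$ be non-empty, bounded, open and balanced. Then $\Int\Pi(\lambda)\subset B$ for $\lambda\in\overline B$, so $t\overline B\subset B$ for $0\le t<1$. Hence each ray from the origin meets $\partial B$ exactly once, and
\begin{equation}\label{eq:same}
B\subset B',\quad B'\text{ open},\quad\vol B'\le\vol B\quad\Longrightarrow\quad B'=B.
\end{equation}

For $T=(1-t)\mathrm{id}+ts_\alpha$, consider the following version of continuous Steiner symmetrization:
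\[
A_T=\{(1-t)x+t\,s_\alpha y\mid[x,y]\subset A,\ x-y\in\R\alpha\}.
\]

\begin{lem}\label{lem:steiner}
Let $A$ be bounded and open. Then so is $A_T$, and $\vol A_T\le\vol A$. If $K$ is convex and $S_n$-invariant, then
\begin{equation}\label{eq:move}
u+K\subset A\quad\Longrightarrow\quad Tu+K\subset A_T.
\end{equation}
Moreover, $\vol A^\flat\le\vol A$.
\end{lem}

\begin{proof}
Replacing $(x,y)$ by $(x+z,y+s_\alpha z)$ for small $z$ shows that $A_T$ is open. On a line $l$ parallel to $\alpha$, the set $A_T$ is the union of the intervals $(1-t)I+t\,s_\alpha I$, where $I$ runs over the components of $A\cap l$. Each has the same length as $I$, so $\vol A_T\le\vol A$. For~\eqref{eq:move}, take $x=u+k$ and $y=u+s_\alpha k$ with $k\in K$. Finally, apply a sequence of $T$-transforms with product zero. By~\eqref{eq:move}, the resulting set contains $A^\flat$.
\end{proof}

\subsection{The case of equality}

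For the rest of this section $A$ is tight and $B=A^\flat$. For an open set $C$, let $\widetilde C$ be the set of points that have a neighborhood in which $C$ has full measure. It is open, lies between $C$ and $\overline C$, and has the same volume as $C$. Let $\mathcal E$ be the family of bounded open sets $C$ such that
\[
C=\widetilde C,\qquad C^\flat\supset B,\qquad\vol C\le\vol B.
\]
Thus $\widetilde A\in\mathcal E$. We call a set \emph{root-convex} if its intersection with every line parallel to a root is connected. By (P3), a root-convex set that contains $S_nx$ contains $\Pi(x)$.

\begin{lem}\label{lem:E}
If $C\in\mathcal E$, then $C^\flat=B$, the set $C$ is root-convex, and $\widetilde{C_T}\in\mathcal E$ for every $T$-transform $T$.
\end{lem}

\begin{proof}
The first and last claims follow from Lemma~\ref{lem:steiner} and~\eqref{eq:same}. The same lemma gives $\vol C\ge\vol C_T\ge\vol B\ge\vol C$. For $t=1/2$, the intervals $(1-t)I+t\,s_\alpha I$ on a given line are concentric. Equality of volumes therefore forces $C\cap l$ to be connected for almost every line $l$ parallel to $\alpha$. If $x,y\in C$ and $x-y\in\R\alpha$, it follows that $C$ has full measure near $[x,y]$. Hence $[x,y]\subset\widetilde C=C$.
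\end{proof}

The next result is the main geometric step. It says that a maximal permutohedron touches the boundary at every vertex.

\begin{prop}\label{prop:vertex}
If $C\in\mathcal E$, $\lambda\in\partial B$ and $u+\Int\Pi(\lambda)\subset C$, then $u+\lambda\notin C$.
\end{prop}

\begin{proof}
We may assume that $u=0$. Write $\Pi=\Pi(\lambda)$, and suppose that $C$ contains a closed ball $O$ centered at $\lambda$. Let $\mathcal F$ be the non-empty family of members of $\mathcal E$ that contain $O\cup\Int\Pi$. Call a point $x$ \emph{good} if, for every $C_0\in\mathcal F$ and every compact $K\subset C_0$, some member of $\mathcal F$ contains $K\cup\{x\}$.

All points of $O\cup\Int\Pi$ are good. Finitely many good points can be adjoined one after another, so the set of good points is root-convex by Lemma~\ref{lem:E}.

\smallskip
\emph{Step 1. Let $s=s_\alpha$. If $x\ne sx$ and all points of $[x,sx)$ are good, then $sx$ is good.}

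Let $C_0$ and $K$ be given. Since $x$ is good, we may assume that $x\in C_0$. Put $e=x-sx$ and choose $\epsilon>0$ with $x+\epsilon e\in C_0$. Choose $t>0$ so small that $T=(1-t)\mathrm{id}+ts$ is invertible, $T^{-1}(K\cup O)\subset C_0$, and $\delta=t\epsilon/(1-t)<1$. The point $sx+\delta e$ is good. Hence some $C_1\in\mathcal F$ contains it, together with $x+\epsilon e$ and $T^{-1}(K\cup O)$.

By~\eqref{eq:move}, the set $C_2=(C_1)_T$ contains $K\cup O\cup\Int\Pi$. Since $C_1$ is root-convex, $C_2$ also contains
\[
(1-t)(sx+\delta e)+t\,s(x+\epsilon e)=sx.
\]
Thus $\widetilde{C_2}$ is the required member of $\mathcal F$.

\smallskip
\emph{Step 2. The relative interior of every face of $\Pi$ consists of good points.}

We use downward induction on the dimension, the case of $\Pi$ itself being known. Every proper face has the form $wF$, where $w\in S_n$ and $F$ is a proper face containing $\lambda$. Choose $y\in W\setminus\{0\}$ such that $F$ is the set of maximizers of $\langle y,\cdot\rangle$ on $\Pi$. Let $x\in O$ lie in the relative interior of $F$.

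Suppose that $wx$ is good and that $\alpha$ is a root with $\langle y,\alpha\rangle\ne0$. If $s_\alpha x\ne x$, the smallest face containing $x$ and $s_\alpha x$ strictly contains $F$. The open segment between these points lies in the relative interior of that face. By induction and Step 1, $ws_\alpha x$ is good.

The transpositions $s_\alpha$ with $\langle y,\alpha\rangle\ne0$ generate $S_n$, because the graph that joins $i$ and $j$ when $y_i\ne y_j$ is connected. Hence all points of $S_nx$ are good, and so are all points of $\Pi(x)$.

By the rearrangement inequality, the vertices of $F$ form the orbit of $\lambda$ under the stabilizer of $y$. Now let $x\to\lambda$. The orbit of $x$ under this stabilizer stays in $F$ and tends to these vertices, so its convex hull eventually contains any given relative interior point of $F$. As $\Pi(x)$ is $S_n$-invariant, this proves the claim for every $wF$.

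\smallskip
In particular, some $C_3\in\mathcal F$ contains $S_n\lambda$. By root-convexity it contains $\Pi$. Hence $\lambda\in C_3^\flat=B$, which contradicts $\lambda\in\partial B$.
\end{proof}

We can now choose the centers of the permutohedra coherently.

\begin{prop}\label{prop:centers}
There is a bounded Lipschitz map $v:W_+\to W$ with the following properties, for all $y,y'\in W_+$.
\begin{enumerate}[label=(V\arabic*)]
\item If $y\in B$, then $v(y)+\Pi(y)\subset A$.
\item If $u+\Pi(\nu)\subset A$ and $y-\nu\in\Pi(u-v(y))$, then $y\in B$.
\item $y-y'\notin\Int\Pi(v(y')-v(y))$.
\item If $y\in\partial B$ and $m\ge1$, then $v(my)=v(y)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\lambda\in\partial B\cap W_+$. Take $\lambda_j\to\lambda$ and $u_j$ with $u_j+\Pi(\lambda_j)\subset A$, and let $v(\lambda)$ be a limit point of $u_j$. Then $v(\lambda)+\Int\Pi(\lambda)\subset A$. We claim that
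\begin{equation}\label{eq:N}
u+\Pi(\nu)\subset A\quad\Longrightarrow\quad\lambda-\nu\notin\Pi(u-v(\lambda)).
\end{equation}
Otherwise, by (P3), $\lambda+Dv(\lambda)=\nu+Du$ for a product $D$ of $T$-transforms. Apply its factors successively to $\widetilde A$, as in Lemma~\ref{lem:E}. By~\eqref{eq:move}, we obtain a member of $\mathcal E$ containing both $Dv(\lambda)+\Int\Pi(\lambda)$ and $Du+\nu$. This contradicts Proposition~\ref{prop:vertex}.

If also $\lambda'\in\partial B\cap W_+$ and $\nu\in\Pi(\lambda')$, apply~\eqref{eq:N} to $v(\lambda')+\Pi(t\nu)$ and let $t\uparrow1$. This gives
\begin{equation}\label{eq:N2}
\lambda-\nu\notin\Int\Pi(v(\lambda')-v(\lambda)).
\end{equation}

Fix $\xi\in W_+\setminus\{0\}$. To each $y\in W_+$ we assign a point $\hat y\in\partial B\cap W_+$. If $y\in B$, let $\hat y=y+a\xi$, with $a>0$ minimal such that this point lies on $\partial B$. If $y\notin B$, define $\hat y$ by $y=m\hat y$ with $m\ge1$. Set $v(y)=v(\hat y)$. This map is bounded and satisfies (V4).

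If $y\in B$, then $\Pi(y)\subset\Int\Pi(\hat y)$ by (P1) and (P2). This proves (V1). If $y=m\hat y\notin B$ satisfied the hypotheses of (V2), then $\hat y-\nu/m\in\Pi(u-v(\hat y))$ and $u+\Pi(\nu/m)\subset A$, contrary to~\eqref{eq:N}.

Property (V3) is symmetric in $y$ and $y'$. Suppose first that $\hat y=y+a\xi$ and $\hat y'=y'+a'\xi$ with $a\le a'$. Then $y-y'=\hat y-\nu$, where $\nu=y'+a\xi\in\Pi(\hat y')$, and~\eqref{eq:N2} applies. In the remaining cases we may assume that $y=m\hat y$, and that either $y'\in B$ or $y'=m'\hat y'$ with $m'\le m$. Then $y'/m\in\Pi(\hat y')$. By~\eqref{eq:N2}, $(y-y')/m$ lies outside $\Int\Pi(v(y')-v(y))$, and hence so does $y-y'$.

Finally, (V3) and (P1) give $r|v(y)-v(y')|\le|y-y'|$.
\end{proof}

\section{The periodic Toda lattice}\label{sec:toda}

\subsection{Global action variables}

For a real symmetric $n\times n$ matrix $M$ of trace zero, let $\spec M\in W_+$ be its ordered spectrum and $\|M\|$ its Euclidean norm. We identify vectors in $W$ with diagonal matrices. The theorems of Schur and Lidskii~\cite[Chapters II and III]{Bh} state, respectively, that
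\begin{equation}\label{eq:SL}
(M_{11},\dots,M_{nn})\in\Pi(\spec M),\qquad\spec M-\spec M'\in\Pi(\spec(M-M')).
\end{equation}
In particular, $|\spec M-\spec M'|\le\|M-M'\|$.

For $c>0$ and $z=(q,p)\in W\times_LW$, let $L_c(z)$ be the symmetric matrix with diagonal $p$ whose only other non-zero entries are
\[
a_i=c\,e^{c(q_i-q_{i+1}-1)/2}\quad\text{in positions }(i,i+1)\text{ and }(i+1,i),\quad1\le i\le n.
\]
This is the Lax matrix of the periodic Toda lattice, scaled as in~\cite{ORS}. The functions $\tr L_c^k$ Poisson commute. Note that $\kappa=\prod_ia_i=c^ne^{-nc/2}$ and
\begin{equation}\label{eq:proper}
|\spec L_c(z)|^2=|p|^2+2\sum_ia_i^2.
\end{equation}
Thus $\spec L_c$ is a proper map, locally uniformly in $c$.

We use the following theorem of Henrici and Kappeler (\cite{HK1} and \cite[Theorem 1.1]{HK2}), in the form given in~\cite[Sections 3.2 and 4.2]{ORS}. Smoothness in $c$ holds because their coordinates are also analytic in the Casimir $\kappa^{1/n}$.

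\begin{thm}\label{thm:HK}
There is a smooth family of symplectomorphisms $\Psi_c:W\times_LW\to\C^{n-1}$ with the following property. If $\lambda=\spec L_c(z)$, $g(x)=\prod_j(x-\lambda_j)$ and $\Delta=2+g/\kappa$, then
\[
\mu_k(\Psi_c(z))=\frac2c\int_{\lambda_k}^{\lambda_{k+1}}\cosh^{-1}\max\{1,|\Delta(x)|/2\}\,dx.
\]
\end{thm}

The integrand is non-zero exactly on the $k$-th spectral gap, so this is the usual formula for the actions. The next lemma is a form of~\cite[Proposition 4.4(b)]{ORS}.

\begin{lem}\label{lem:limit}
Let $c_j\to\infty$. If one of the sequences $\spec L_{c_j}(z_j)$ and $\Psi_{c_j}(z_j)$ is bounded, then both are, and $\mu(\Psi_{c_j}(z_j))-\rho(\spec L_{c_j}(z_j))\to0$.
\end{lem}

\begin{proof}
The function $\cosh^{-1}\max\{1,|2+x|/2\}-\log\max\{1,|x|\}$ is bounded on $\R$. Hence, uniformly in $z$,
\[
\mu_k(\Psi_c(z))=(n+o(1))(\lambda_{k+1}-\lambda_k)+\frac2c\int_{\lambda_k}^{\lambda_{k+1}}\log\max\{\kappa,|g(x)|\}\,dx.
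\]
The last integral is always at least $n\int_{-1}^1\log|x|\,dx=-2n$, and it is bounded above when $\lambda$ is bounded.
\end{proof}

\subsection{Translating the invariant tori}

Let $v$ be as in Proposition~\ref{prop:centers}. The following lemma shows that the translated tori are disjoint and fill phase space.

\begin{lem}\label{lem:ell}
For $0\le t<1$ and $y,y'\in W_+$,
\begin{equation}\label{eq:gap}
|y-y'|\le C_t\dist\bigl(y-y',\,t\Pi(v(y')-v(y))\bigr),\qquad C_t=1+\frac1{(1-t)r}.
\end{equation}
For every symmetric $M$ of trace zero, the equation $y=\spec(M-tv(y))$ has a unique solution $y=\ell_t(M)\in W_+$. It is locally Lipschitz in $(t,M)$.
\end{lem}

\begin{proof}
Put $d=v(y')-v(y)$ and let $\delta$ be the distance in~\eqref{eq:gap}. Since $\Pi(d)=t\Pi(d)+(1-t)\Pi(d)$, properties (P1) and (V3) give $\delta\ge(1-t)r|d|$. As $|y-y'|\le\delta+|d|$, we obtain~\eqref{eq:gap}.

A solution exists by Brouwer's theorem, since $v$ is bounded and continuous. Let $y$ and $y'$ be solutions for $(t,M)$ and $(t',M')$. By~\eqref{eq:SL}, $y-\spec(M-tv(y'))\in t\Pi(d)$, and therefore
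\[
\delta\le|\spec(M-tv(y'))-y'|\le\|M-M'\|+|t-t'|\sup|v|.
\]
Together with~\eqref{eq:gap}, this proves uniqueness and the Lipschitz property.
\end{proof}

\begin{prop}\label{prop:transport}
There is a smooth family $h_c$, $c\ge2$, of symplectomorphisms of $W\times_LW$ such that
\[
\bigl|\ell_{1-1/c}\bigl(L_c(h_c(z))\bigr)-\spec L_c(z)\bigr|<1/c
\]
whenever one of the two vectors on the left has norm at most $c$.
\end{prop}

\begin{proof}
We use the convention $X_H=(-\nabla_pH,\nabla_qH)$. For $t<1$, put $t_+=\max\{t,0\}$ and
\[
V(c,t,z)=v\bigl(\ell_{t_+}(L_c(z))\bigr).
\]
This map is locally Lipschitz. We shall smooth the Hamiltonian $\langle q,V\rangle$.

\smallskip
\emph{Step 1. Smoothing.}
For fixed $c$ and $u\in W$, the functions $F_{k,c,u}=\frac1k\tr(L_c-u)^k$ Poisson commute, because $L_c(q,p)-u=L_c(q,p-u)$. Let $Y_k(c,t,z)$ be the value at $z$ of the Hamiltonian vector field of $F_{k,c,u}$, where $u$ is frozen at $t_+V(c,t,z)$. Then $Y_k$ is continuous.

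Along the trajectory of this $F_{k,c,u}$ through $z$, the spectrum of $L_c-u$ is constant. By uniqueness in Lemma~\ref{lem:ell}, so is $V(c,t,\cdot)$. Hence $d_zV(Y_k)=0$ almost everywhere.

Let $V^\eta$ be the convolution of $V$, in all the variables $x=(c,t,z)$, with a standard mollifier $\theta_\eta$ of radius $\eta$. Then
\[
d_zV^\eta(x)\,Y_k(x)=\int\theta_\eta(x-x')\,d_zV(x')\bigl(Y_k(x)-Y_k(x')\bigr)\,dx',
\]
which tends to $0$ locally uniformly as $\eta\to0$. Define $G^\eta=\chi(\eta z)\langle q,V^\eta\rangle$, where $\chi$ is smooth, compactly supported and equal to $1$ near $0$. On a given compact set and for small $\eta$,
\[
X_{G^\eta}=(0,V^\eta)+\sum_iq_iX_{V_i^\eta}.
\]
These vector fields are locally bounded, uniformly in $\eta$. Since $\omega(Y_k,X_{V_i^\eta})=\pm d_zV_i^\eta(Y_k)$, we also have
\begin{equation}\label{eq:orth}
\omega\bigl(Y_k,\,X_{G^\eta}-(0,V)\bigr)\to0\quad\text{locally uniformly.}
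\end{equation}

\smallskip
\emph{Step 2. Fix $c$, and let $z(t)$ be a Lipschitz curve on a compact subinterval of $[0,1)$. If $\omega(Y_k,\dot z-(0,V))=0$ almost everywhere for $1\le k\le n$, then $y(t)=\ell_t(L_c(z(t)))$ is constant.}

Write $V(t)=v(y(t))$ and $M(t)=L_c(z(t))-tV(t)$, so that $y=\spec M$. The hypothesis says that $\tr\bigl(M^{k-1}(dL_c(\dot z)-V)\bigr)=0$. Differentiating $\frac1k\tr M^k$, we get for almost every $t$
\[
\sum_jy_j^{k-1}\dot y_j=-t\,\tr(M^{k-1}\dot V)=\sum_jy_j^{k-1}\zeta_j\qquad(1\le k\le n).
\]
Here $\zeta$ is the diagonal of the matrix $-t\dot V$ in an ordered orthonormal eigenbasis of $M$. By Schur's theorem, $\zeta\in t\Pi(-\dot V)$.

By the Vandermonde determinant, $\dot y$ and $\zeta$ have the same sum over each block of equal eigenvalues. Moreover, $\dot y$ is constant on each block, since the non-negative function $y_{j+1}-y_j$ has zero derivative at any interior zero where it is differentiable. Thus $\dot y$ is obtained by averaging $\zeta$ over the blocks, and $\dot y\in t\Pi(-\dot V)$.

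Now apply~\eqref{eq:gap} to $y(t+\epsilon)$ and $y(t)$, divide by $\epsilon$, and let $\epsilon\downarrow0$. This gives
\[
|\dot y|\le C_t\dist\bigl(\dot y,\,t\Pi(-\dot V)\bigr)=0.
\]
As $y$ is Lipschitz, it is constant.

\smallskip
\emph{Step 3. For each integer $N\ge2$ there is $0<\eta_N<1/N$ with the following property. Let $\eta<\eta_N$ and $2\le c\le N$, and let $z(t)$, $0\le t\le1-1/c$, be a trajectory of $G^\eta(c,\cdot,\cdot)$. If $y(t)=\ell_t(L_c(z(t)))$ satisfies $|y(t_0)|\le N$ for some $t_0$, then $|y(t)-y(t_0)|<1/N$ for all $t$.}

Otherwise there are $\eta_j\to0$, parameters $c_j\to c$, and pieces of trajectories on which $|y|\le N+1$ and whose end values of $y$ are at distance $1/N$. By~\eqref{eq:proper} and the boundedness of $v$, these pieces lie in one compact set. By Step 1 they are uniformly Lipschitz. After passing to a subsequence, their time intervals converge in $[0,1-1/N]$, the curves converge uniformly, and their velocities converge weakly.

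By~\eqref{eq:orth} and the continuity of $Y_k$ and $V$, the limit curve satisfies the hypothesis of Step 2. Yet its end values of $y$ are at distance $1/N$, a contradiction.

\smallskip
Finally, choose a smooth function $\eta(c)$ with $0<\eta(c)<\eta_{\lceil c\rceil}$. Let $h_c$ be the flow of $G^{\eta(c)}(c,\cdot,\cdot)$ from time $0$ to time $1-1/c$. Since $\ell_0=\spec$, Step 3 gives the required estimate.
\end{proof}

\section{The proof of our main results}\label{sec:proof}

\subsection{The proof of Theorem~\ref{thm:main}}

To pass from approximate maps to a symplectomorphism, we use a variant of a familiar exhaustion argument (cf.~\cite[Lemma 4.3]{LMS} and~\cite{PVN}).

\begin{lem}\label{lem:exh}
Let $f_c:W\times_LW\to\C^{n-1}$, $c\ge2$, be a smooth family of symplectomorphisms, and let $U\subset W\times_LW$ and $X\subset\C^{n-1}$ be open. Assume that:
\begin{enumerate}[label=(\roman*)]
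\item for each $z\in U$, the points $f_c(z)$ lie in a fixed compact subset of $X$ for all large $c$;
\item for each compact $K\subset X$, there is a compact $K'\subset X$ such that $f_c^{-1}(K)\subset U$ and $f_{c'}f_c^{-1}(K)\subset K'$ whenever $c$ is large and $c'\ge c$.
\end{enumerate}
Then $U$ and $X$ are symplectomorphic.
\end{lem}

\begin{proof}
Choose a compact exhaustion $K_j$ of $X$ with $K_j\cup K_j'\subset\Int K_{j+1}$. Choose $c_j\uparrow\infty$ such that (ii) holds for $K_j$ when $c\ge c_j$. The sets $U_j=f_{c_j}^{-1}(K_j)\subset U$ satisfy $f_c(U_j)\subset K_j'$ for $c\ge c_j$. Hence $U_j\subset\Int U_{j+1}$, and by (i) these sets cover $U$.

The isotopy $f_cf_{c_j}^{-1}$, $c_j\le c\le c_{j+1}$, is Hamiltonian. Cut off its Hamiltonian outside a neighborhood of $K_j'$. This gives a symplectomorphism $\beta_j$, supported in $K_{j+1}$, with $\beta_jf_{c_j}=f_{c_{j+1}}$ on $U_j$. The maps $g_j=\beta_1^{-1}\cdots\beta_{j-1}^{-1}f_{c_j}$ satisfy $g_j(U_j)=K_j$, and $g_{j+1}=g_j$ on $U_j$. They glue to a symplectomorphism $U\to X$.
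\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
The inequality is part of Lemma~\ref{lem:steiner}. Put $B=A^\flat$, $U=\Sx\times_LA$ and $X=X_{\rho(B)}$.

Assume (a). Take $v$ and $h_c$ from Propositions~\ref{prop:centers} and~\ref{prop:transport}, and set
\[
f_c=\Psi_c\circ h_c^{-1},\qquad y_c(z)=\ell_{1-1/c}(L_c(z)).
\]
Let $c_j\to\infty$. By Lemma~\ref{lem:limit} and Proposition~\ref{prop:transport}, if one of the sequences $y_{c_j}(z_j)$ and $f_{c_j}(z_j)$ is bounded, then both are, and
\begin{equation}\label{eq:asym}
\mu(f_{c_j}(z_j))-\rho(y_{c_j}(z_j))\to0.
\end{equation}

\emph{Claim. Suppose that $c_j\to\infty$, $u_j\to u$ and $\nu_j=\spec(L_{c_j}(z_j)-u_j)\to\nu$, where $u+\Pi(\nu)\subset A$. Then a subsequence of $f_{c_j}(z_j)$ converges in $X$.}

Indeed, put $y_j=y_{c_j}(z_j)$. Lidskii's theorem gives
\[
y_j-\nu_j\in\Pi\bigl(u_j-(1-1/c_j)v(y_j)\bigr).
\]
So $y_j$ is bounded, and any limit point $y$ satisfies $y-\nu\in\Pi(u-v(y))$. By (V2), $y\in B$, and~\eqref{eq:asym} proves the claim.

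We now check the hypotheses of Lemma~\ref{lem:exh}. If $z=(q,p)\in U$, then $L_c(z)-p\to0$ as $c\to\infty$. The claim, with $u_j=p$ and $\nu=0$, gives (i).

For (ii), let $c_j'\ge c_j\to\infty$ and suppose that $f_{c_j}(z_j)$ converges in $X$. It suffices to show that, along a subsequence, $z_j\in U$ and $f_{c_j'}(z_j)$ converges in $X$. By~\eqref{eq:asym}, $y_j=y_{c_j}(z_j)$ converges to some $y\in B$. Put
\[
u_j=(1-1/c_j)v(y_j),\qquad M_j=L_{c_j}(z_j)-u_j.
\]
Then $u_j\to v(y)$ and $\spec M_j=y_j$. By Schur's theorem the momentum of $z_j$ lies in $u_j+\Pi(y_j)$. For large $j$ this set is contained in $A$, by (V1) and openness.

The off-diagonal entries of $M_j$ are bounded. They have the form $a_i=c_je^{-c_jd_i/2}$, where $d_i=1-q_i+q_{i+1}$ is evaluated at $z_j$. Hence $c_jd_i\ge2$ for all $i$ once $j$ is large. In particular, $z_j\in U$.

The same bound shows that $c\mapsto ce^{-cd_i/2}$ decreases for $c\ge c_j$. Thus $M_j'=L_{c_j'}(z_j)-u_j$ is obtained from $M_j$ by multiplying each $a_i$ by a number in $[0,1]$. It is therefore a convex combination of the $2^n$ matrices obtained from $M_j$ by changing the signs of the $a_i$.

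Each of these is conjugate, by a diagonal sign matrix, either to $M_j$ or to $M_j$ with the sign of its smallest $a_i$ reversed. Since $\min_ia_i\le\kappa^{1/n}\to0$, all their spectra tend to $y$. By repeated use of~\eqref{eq:SL}, $\spec M_j'$ converges along a subsequence to some $\nu\in\Pi(y)$. Now $v(y)+\Pi(\nu)\subset A$ by (V1), so the claim applies to the sequence $c_j'$. This proves (ii), and (b) follows.

Since $X$ is star-shaped, (b) implies (c). Finally, assume (c), so that $\vol U=\vol X$. We have $B\subset B^\flat$, and so $B^\flat=B$ by Lemma~\ref{lem:steiner} and~\eqref{eq:same}. The implication from (a) to (b), applied to $B$, gives $\vol X=\vol(\Sx\times_LB)$. Hence $\vol A=\vol B$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:chord}}

We first show that each orbit of a chord action is a translate of a linear orbit.

\begin{lem}\label{lem:orbit}
For a chord action, the map $\Lambda(p)=p-b(p)$ satisfies $\Lambda\circ\sigma_w=w\circ\Lambda$.
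\end{lem}

\begin{proof}
Fix $p$. The $k$-th coordinate is preserved by $\sigma_{s_i}$ for $i\ne k-1,k$, and these $s_i$ generate the stabilizer of $k$. Hence $(\sigma_wp)_k=m(k,w^{-1}(k))$ for some $n\times n$ matrix $m$. Since $\sigma_wp\in W$, we have $\sum_km(k,w^{-1}(k))=0$ for every $w$. Comparing permutations that differ by a transposition gives
\[
m(k,j)+m(k',j')=m(k,j')+m(k',j).
\]
So $m(k,j)=u_k+\lambda_j$, and we may normalize so that $u,\lambda\in W$. Then $\sigma_wp=u+w\lambda$, and averaging over $w$ gives $u=b(p)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:chord}}]
(a) For a product $D$ of $T$-transforms, put $\Theta_D=\Lambda+Db$. We show by induction on the number of factors that $\Theta_D$ is a homeomorphism of $W$, that $\vol\Theta_D(A)=\vol A$, and that
\begin{equation}\label{eq:ind}
Db(p)+\Pi(\Lambda(p))\subset\Theta_D(A)\qquad\text{for }p\in A.
\end{equation}
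For $D=\mathrm{id}$, this follows from the hypothesis and Lemma~\ref{lem:orbit}.

Assume it for $D$, and let $T=(1-t)\mathrm{id}+ts$ with $s=s_\alpha$. The involution $\sigma=\Theta_D\sigma_s\Theta_D^{-1}$ sends $\Lambda(p)+Db(p)$ to $s\Lambda(p)+Db(p)$. It therefore preserves each line parallel to $\alpha$. By continuity, it is increasing on all of these lines or decreasing on all of them. In the first case it would be the identity, and the action would be trivial. So it is decreasing.

Consequently $g=(1-t)\mathrm{id}+t\,s\circ\sigma$ is an increasing homeomorphism of each such line. It is a continuous bijection of $W$, hence a homeomorphism by invariance of domain. Moreover, $\Theta_{TD}=g\circ\Theta_D$.

By~\eqref{eq:ind}, $\Theta_D(A)$ contains $[x,\sigma x]$ whenever it contains $x$. On a given line, all these segments contain the fixed point of $\sigma$. So every non-empty section of $\Theta_D(A)$ parallel to $\alpha$ is a $\sigma$-invariant interval $I$. Its image $g(I)=(1-t)I+t\,sI$ has the same length. Thus $\Theta_{TD}(A)=(\Theta_D(A))_T$ has the same volume as $A$, and~\eqref{eq:move} gives~\eqref{eq:ind} for $TD$.

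Taking $D=0$, we find that $\Lambda(A)$ is an open balanced set with the same volume as $A$. It is contained in $A^\flat$ by hypothesis. Hence it equals $A^\flat$, by Lemma~\ref{lem:steiner} and~\eqref{eq:same}.

(b) By strict convexity, the maps $\tau_i$ are continuous. Suppose that they define an action of $S_n$. Translate $A$ so that $0\in A$, and extend the action to $W$ by positive homogeneity. This gives a chord action preserving $A$, so (a) applies.

Conversely, let $A$ be tight, let $B=A^\flat$, and take $v$ from Proposition~\ref{prop:centers}. For $\lambda\in\partial B$, put $\Phi(\lambda)=\lambda+v(\lambda^+)$. By (V1) and continuity, $v(\lambda^+)+\Pi(\lambda)\subset\overline A$. Thus $v(\lambda^+)\in A$ and $\Phi(\lambda)\in\overline A$. By (V2) with $u=\Phi(\lambda)$ and $\nu=0$, we have $\Phi(\lambda)\notin A$. Hence $\Phi$ maps $\partial B$ to $\partial A$.

This map is onto. Given $p\in\partial A$, Brouwer's theorem provides $y\in W_+$ with $y=(p-v(y))^+$. By (V1), $y\notin B$. So (V4) gives $p=v(\lambda^+)+m\lambda$ for some $\lambda\in\partial B$ and $m\ge1$. If $m>1$, convexity would imply $\Phi(\lambda)\in A$. Therefore $p=\Phi(\lambda)$.

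If $s_i\lambda\ne\lambda$, then $\Phi(\lambda)$ and $\Phi(s_i\lambda)$ are distinct boundary points on a line parallel to $\alpha_i$. Hence $\tau_i\Phi(\lambda)=\Phi(s_i\lambda)$, and by continuity this holds on all of $\partial B$. Since $\Phi$ is onto, the $\tau_i$ satisfy every relation that the $s_i$ satisfy.
\end{proof}

\end{document}
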